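\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lin}{\mathrm{Lin}}

\title{Cubic Test Sets for Context-Free Languages\\ by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test set for a language $L$ is a subset of $L$ on which it suffices to
compare two string morphisms in order to know that they agree on all of $L$.
Mayer and Hamza showed that the language of every context-free grammar $G$ has
a test set of at most $2|G|^3$ words. Their proof relies on two earlier lemmas,
the harder of which concerns a system of fifteen word equations. We give a short
self-contained proof of the same bound. The analysis of that system is replaced
by the fact that any four upper triangular $2\times2$ matrices are linearly
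dependent.
\end{abstract}

\noindent\textbf{Keywords:} test sets, context-free grammars, linear algebra

\section{Introduction}

Context-free grammars of size $n$ have long been known to admit test sets of
$O(n^6)$ words, and some of them require $\Omega(n^3)$
words~\cite{KPR,Pla94,Pla03}. Mayer and Hamza~\cite{MH} (see also~\cite{MHK})
closed this gap with an upper bound of $2n^3$.

Both upper bounds depend on one key lemma: fifteen of the sixteen words of a
certain language $L_4$ form a test set for $L_4$. It was first proved by a case
analysis on periodicities, reported in~\cite{Pla94} to take ten pages.
Plandowski~\cite{Pla94} reduced this to two pages by working in a free group,
which also extended the lemma to free groups. His is the shortest earlier proof
we know of. Mayer and Hamza quote this lemma without proof, together with a
second one that reduces arbitrary grammars to linear ones.

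We prove the theorem of Mayer and Hamza, with the same constant and the same
construction time, without assuming either lemma. The new ingredient is the
proof of Lemma~\ref{lem:four}, which obtains the key lemma from a single linear
dependence. It has no case distinction and uses nothing about periodicity,
commutation or free groups. It also explains the exponent: $3$ is the dimension
of the space of upper triangular $2\times 2$ matrices.

The other ingredients are not ours. The order on paths and the test set of
Section~\ref{sec:linear} come from~\cite{MH}. The linear grammar of
Section~\ref{sec:general} is a slight variant of the one in~\cite{Pla94}.
Encoding words as numbers or matrices is classical, and has been combined with
linear algebra by Saarela~\cite{Saa} for word equations and by Seidl, Maneth and
Kemper~\cite{SMK} for transducer equivalence. Dimension arguments of this kind
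go back to the theory of weighted automata~\cite{Sch}.

\section{Notations and Definitions}

\subsection{Grammars}

We write $G=(N,\Sigma,R,S)$ for a context-free grammar with finite sets $N$,
$\Sigma$, $R$ of non-terminals, terminals and rules, and with start symbol $S$.
Its language is $L(G)$ and its \emph{size} is
$|G|=\sum_{(A\to\alpha)\in R}(|\alpha|+1)$. It is \emph{linear} when no
right-hand side has two or more occurrences of non-terminals.

A \emph{context} is a pair $(u,v)$ of words of $\Sigma^*$, viewed as the map
$z\mapsto uzv$. Contexts compose as maps, so $(u,v)(u',v')=(uu',v'v)$.

\subsection{Morphisms and Test Sets}

Given two monoid morphisms $f,g:\Sigma^*\to\Gamma^*$, call a word $w$
\emph{good} if $f(w)=g(w)$, and \emph{bad} otherwise. A set $T\subseteq L$ is a
\emph{test set} for $L$ if, whatever $\Gamma$, $f$ and $g$ are, $T$ contains a
bad word whenever $L$ does.

Only finitely many letters occur in the images of $f$ and $g$, so we may take
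$\Gamma=\{0,\dots,k-1\}$ with $k\ge2$. Put
\[
\mu(c_0c_1\cdots c_{n-1})=
\begin{pmatrix} k^n & \sum_{i<n}c_ik^i\\ 0&1\end{pmatrix}.
\]
Then $\mu(uv)=\mu(u)\mu(v)$. Moreover $\mu$ is injective, because a word is
determined by its length and its value in base $k$. Replacing $f,g$ by
$\mu\circ f,\mu\circ g$ therefore does not change which words are good. From now
on, \emph{$f$ and $g$ are morphisms whose values are invertible upper triangular
$2\times2$ matrices over $\mathbb{Q}$.}

\section{Test Sets for Context-Free Languages}

\subsection{Four Nested Contexts}

\begin{lemma}\label{lem:four}
Let $C_1,\dots,C_4,D_1,\dots,D_4$ be contexts, and let
$w=C_1C_2C_3C_4(\epsilon)$. For $0\le i\le j\le4$, put
\[
w_{ij}=C_1\cdots C_i\;D_{i+1}\cdots D_j\;C_{j+1}\cdots C_4(\epsilon),
\]
so that $w_{ii}=w$. If $w_{ij}$ is good for all $i<j$, then $w$ is good.
\end{lemma}

\begin{proof}
The four matrices $f(w_{01}),\dots,f(w_{04})$ lie in a space of dimension $3$,
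so one of them is a linear combination of the later ones. That is, for some
$i\ge1$ and some rationals $\lambda_j$,
\begin{equation}\label{eq:dep}
h(w_{0i})=\sum_{j>i}\lambda_j\,h(w_{0j})
\end{equation}
holds for $h=f$. The words in \eqref{eq:dep} are good, so it holds for $h=g$
too.

Write $D_1\cdots D_i=(u,v)$ and $C_1\cdots C_i=(u',v')$. For each $j\ge i$ we
have $w_{0j}=uz_jv$ and $w_{ij}=u'z_jv'$, where
$z_j=D_{i+1}\cdots D_jC_{j+1}\cdots C_4(\epsilon)$. Multiplying \eqref{eq:dep}
by $h(u')h(u)^{-1}$ on the left and by $h(v)^{-1}h(v')$ on the right thus gives
\[
h(w)=\sum_{j>i}\lambda_j\,h(w_{ij})\qquad\text{for }h=f\text{ and }h=g.
\]
The words on the right are good, so $f(w)=g(w)$.
\end{proof}

The key lemma of~\cite{KPR,Pla94} follows at once. It draws the same conclusion
from all fifteen ways of replacing some of the $C_i$ by the corresponding $D_i$,
and we have used ten of them.

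\subsection{Linear Context-Free Grammars}\label{sec:linear}

\begin{theorem}[\cite{MH}]\label{thm:linear}
If $G=(N,\Sigma,R,S)$ is linear, then $L(G)$ has a test set of at most $2|R|^3$
words.
\end{theorem}

\begin{proof}
If $|R|\le1$, then $L(G)$ has at most $|R|$ words and is its own test set. Assume
$|R|\ge2$.

\paragraph{Paths.}
View the rules as the edges of a graph on $N\uplus\{\bot\}$. A rule $A\to uBv$
with $B\in N$ goes from $A$ to $B$ and carries the context $(u,v)$. A rule
$A\to u$ with $u\in\Sigma^*$ goes from $A$ to $\bot$ and carries $(u,\epsilon)$.
A path, which may be empty or repeat vertices, carries the product $C$ of the
contexts along it, and its \emph{word} is $C(\epsilon)$. Thus $L(G)$ consists of
the words of the \emph{accepting} paths, those from $S$ to $\bot$.

Number the edges, and compare paths first by length and then lexicographically.
Replacing a subpath by a smaller one with the same endpoints makes the whole
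path smaller. A path is \emph{optimal} if no path with the same endpoints is
smaller. In particular, empty paths are optimal.

\paragraph{The test set.}
Let $T$ consist of the words of the accepting paths of the form
\begin{equation}\label{eq:form}
O_0\,e_1\,O_1\cdots e_n\,O_n,\qquad 0\le n\le3,
\end{equation}
where the $e_i$ are edges and the $O_i$ are optimal. The sequence
$e_1,\dots,e_n$ fixes the endpoints of each $O_i$, and hence $O_i$ itself. So
$|T|\le1+|R|+|R|^2+|R|^3\le2|R|^3$.

Suppose that $L(G)$ contains a bad word, and let $P$ be the least accepting path
whose word is bad. We show that $P$ has the form \eqref{eq:form}. As long as
what remains of $P$ is not optimal, cut off its shortest non-optimal prefix.
Such a prefix is an optimal path followed by one edge, so we are done if the
process stops after at most three cuts.

Otherwise, the first three cuts split $P$ into four non-optimal paths
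$P_1P_2P_3P_4$. Let $Q_i<P_i$ be the optimal path with the endpoints of $P_i$.
Replacing one or more of the $P_i$ by the corresponding $Q_i$ gives an accepting
path smaller than $P$, whose word is therefore good. By Lemma~\ref{lem:four},
applied to the contexts $C_i$ of $P_i$ and $D_i$ of $Q_i$, the word of $P$ is
good. This is a contradiction.
\end{proof}

\subsection{Context-Free Grammars}\label{sec:general}

Let $G$ be any context-free grammar with $L(G)\neq\emptyset$. Delete the
non-terminals that derive no terminal word, along with the rules that mention
them. For each remaining $A$, choose any word $x_A\in\Sigma^*$ derived from $A$.
For $\alpha\in(N\cup\Sigma)^*$, let $\widehat\alpha$ be the result of replacing
every non-terminal $A$ in $\alpha$ by $x_A$. The linear grammar $\Lin(G)$ has
start symbol $S$ and, for each rule $A\to\alpha$ of $G$:
\begin{itemize}
\item the rule $A\to\widehat\beta B\widehat\gamma$, for each factorization
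$\alpha=\beta B\gamma$ with $B\in N$;
\item the rule $A\to\widehat\alpha$.
\end{itemize}
Each rule $A\to\alpha$ contributes at most $|\alpha|+1$ rules, so $\Lin(G)$ has
at most $|G|$ rules. Each new rule abbreviates a derivation of $G$, so
$L(\Lin(G))\subseteq L(G)$.

\begin{lemma}[cf.~\cite{Pla94}]\label{lem:lin}
If $L(G)$ contains a bad word, then so does $L(\Lin(G))$.
\end{lemma}

\begin{proof}
Consider derivation trees of $G$ in which the root $S$ is expanded by a rule,
but other non-terminal nodes may be left unexpanded. The word of such a tree is
$\widehat\alpha$, where $\alpha$ is read off its leaves. By assumption, some tree
has a bad word. Take one with the fewest expanded nodes.

Suppose that some node has two expanded children. Write the word of the tree as
$pq$, cutting at a point between these two children. Deleting the descendants of
the left one changes only $p$, say into $p'$. Deleting those of the right one
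changes only $q$, say into $q'$. By minimality, $pq'$, $p'q'$ and $p'q$ are
good. But
\[
h(pq)=h(pq')\,h(p'q')^{-1}\,h(p'q)\qquad\text{for }h=f\text{ and }h=g,
\]
so $pq$ is good, a contradiction.

The expanded nodes therefore form a single chain from the root. This chain
derives the bad word in $\Lin(G)$, with a rule of the second kind at its last
node and rules of the first kind at the others.
\end{proof}

\begin{theorem}[\cite{MH}]\label{thm:general}
For every context-free grammar $G$, the language $L(G)$ has a test set of at
most $2|G|^3$ words.
\end{theorem}

\begin{proof}
If $L(G)$ is empty, take the empty set. Otherwise, Theorem~\ref{thm:linear}
gives a test set $T\subseteq L(\Lin(G))\subseteq L(G)$ for $L(\Lin(G))$ with
$|T|\le2|G|^3$. If $L(G)$ contains a bad word, then so does $L(\Lin(G))$ by
Lemma~\ref{lem:lin}, and hence so does $T$.
\end{proof}

\subsection{Construction of the Test Set}

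Let $G$ be linear, and ignore the non-terminals that occur in no rule. Prefixes
of optimal paths are optimal. Hence a breadth-first search that scans outgoing
edges in increasing order finds all optimal paths from a given vertex, in time
$O(|R|)$. Run it from every vertex. Then, for each sequence of at most three
edges, output the path \eqref{eq:form} if it exists. An optimal path repeats no
vertex, so it has at most $|N|$ edges. This lists $T$, with each word given by
its sequence of rules, in time $O(|N|\cdot|R|^3)$, as in~\cite{MH}.

For an arbitrary grammar, apply this procedure to $\Lin(G)$. The usual marking
algorithm for emptiness supplies the words $x_A$, defining each one by a single
rule from those found before it. Keeping the $x_A$ in this compressed form, we
obtain the test set of Theorem~\ref{thm:general} in polynomial time.

\end{document}
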